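# A short dyadic proof of the sharp bounds for Schur multipliers of higher order divided differences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caspers and Reimann proved that the Schur multiplier of an $n$th order divided difference maps $S_{np}\times\dots\times S_{np}$ to $S_p$ with norm at most $C_np^*p^n\|f^{(n)}\|_\infty$, and that this growth is sharp. We give a short, self-contained proof of both statements, including their upper bound for arbitrary Hölder exponents. We average over dyadic grids and reduce the upper bound to $n$ martingale transforms of matrices. No multiplier theorem is assumed, not even the case $n=1$.

## 1. Results

Fix $n\ge1$ and exponents $\mathbf p=(p_0,\dots,p_n)$ in $(1,\infty)$ with $\sum_{j=0}^n1/p_j=1$. Write $q^*=q/(q-1)$ and put $p=p_0^*$, so that $1/p=\sum_{j=1}^n1/p_j$. Constants $C_n,c_n>0$ depend only on $n$.

Let $\phi$ be a bounded Borel function on $\mathbb R^{n+1}$. For Hilbert–Schmidt operators $A_j$ on $L^2(\mathbb R)$, identified with their kernels, set
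$$T_\phi(A_1,\dots,A_n)(\lambda_0,\lambda_n)=\int\phi(\lambda)\,A_1(\lambda_0,\lambda_1)\cdots A_n(\lambda_{n-1},\lambda_n)\,d\lambda_1\cdots d\lambda_{n-1}.$$
Let $\|T_\phi\|_{\mathbf p}$ be its norm as a map $S_{p_1}\times\dots\times S_{p_n}\to S_p$ of Schatten classes. The values of $\phi$ on the *diagonal* $\{\lambda_0=\dots=\lambda_n\}$ do not affect $T_\phi$. We write $f^{[n]}$ for the $n$th divided difference of $f$.

**Theorem A.** *If $f\in C^{n-1}(\mathbb R)$ and $f^{(n-1)}$ is Lipschitz, then*
$$\|T_{f^{[n]}}\|_{\mathbf p}\le C_n\,p^*p_1\cdots p_n\,\|f^{(n)}\|_\infty .$$
*In particular, for $p_1=\dots=p_n=np$ the norm is at most $C_np^*p^n\|f^{(n)}\|_\infty$.*

**Theorem B.** *For $a_n(t)=|t|t^{n-1}$ and every $\mathbf p$, we have $\|T_{a_n^{[n]}}\|_{\mathbf p}\ge c_n\,p^*p^n$.*

### Previous results

For $n=1$, boundedness is due to Potapov and Sukochev [PS], and the sharp growth to Caspers, Montgomery-Smith, Potapov and Sukochev [CMPS]. Potapov, Skripka and Sukochev [PSS] proved boundedness for all $n$ in their solution of Koplienko's problem.

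After studying $n=2$ in [CR1], Caspers and Reimann [CR2] proved Theorem A for $f\in C^n$, and Theorem B for $p_1=\dots=p_n$. Their upper constant for general exponents is a sum over certain choice sequences. Section 7 checks that Theorem A implies that bound.

The proof of the upper bound in [CR2] combines:

- reduction formulas for divided differences with repeated variables;
- partitions of unity indexed by the choice sequences;
- a multivariable Mellin expansion;
- the Hörmander–Mikhlin–Schur theorem of [CGPT].

That last theorem, which is linear, has recent new proofs by Tian [Ti] and Mei [Me]. I know of no other proof of the sharp multilinear bound.

### What is new

Our proof of Theorem A uses none of these four ingredients. It applies the defining recursion for $f^{[n]}$ once, and the only induction on the number of variables is the short one in Lemma 3.

The proof also gives a general criterion for multilinear Schur multipliers. For a function $\Phi$ on $Q=[0,1)^{n+1}$ put
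$$\|\Phi\|_W=\inf\Big\{\int(1+|\omega|)^{1/4}\,d|\mu|(\omega):\ \Phi(y)=\int e^{i\omega\cdot y}\,d\mu(\omega)\text{ for all }y\in Q\Big\},$$
where $\mu$ runs over complex measures on $\mathbb R^{n+1}$. This norm is submultiplicative, and it is finite for restrictions of smooth functions on $\mathbb R^{n+1}$.

Fix $\eta\in C_c^\infty((0,\frac14))$ with $\sum_{k\in\mathbb Z}\eta(2^{-k}t)=1$ for $t>0$. Define
$$\rho(y)=\Big(\sum_{j=1}^n(y_j-y_0)^2\Big)^{1/2},\qquad w_j(y)=(y_j-y_0)\,\frac{\eta(\rho(y))}{\rho(y)^2}.$$
Here $\eta(\rho)/\rho^2$ is smooth and vanishes near the diagonal. Let $\mathbf 1=(1,\dots,1)$.

**Theorem C.** *Let $\phi$ be a bounded Borel function, continuous off the diagonal. Suppose that*
$$\|\,y\mapsto w_j(y)\,\phi(a\mathbf 1+sy)\,\|_W\le K\qquad(a\in\mathbb R,\ s>0,\ 1\le j\le n).$$
*Then $\|T_\phi\|_{\mathbf p}\le C_nK\,p_0p_1\cdots p_n$.*

For Theorem B we keep the reduction of [CR2] to triangular truncations and then to the circle. Its first step goes back to Davies [Da]. The new point is one family of test functions on which the form can be evaluated exactly. It handles both $p\to1$ and $p\to\infty$, without Cotlar's identity or error terms.

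### Tools and borrowed ideas

Lemma 2 is a variant of Randrianantoanina's theorem on martingale transforms [Ra] (see also [PR]). We prove it by his method, using Cuculescu's projections [Cu]. Block-diagonal martingales were applied to linear Schur multipliers in [RS] and [Ti], and [Ti] combines them with dyadic grids. Averaging over grids and separating scales are standard for singular integrals [Pe, Hy], also in the multilinear noncommutative setting [DLMV].

No result of these papers is assumed. We use only textbook facts: Hölder's inequality, duality and Riesz–Thorin interpolation for Schatten classes, basic singular value inequalities, elementary Fourier analysis, and the identities
$$f^{[m]}(\lambda)=\frac1{m!}\int_{\Sigma_m}f^{(m)}(\theta\cdot\lambda)\,d\theta,\tag{1}$$
$$(\lambda_j-\lambda_0)f^{[n]}(\lambda)=f^{[n-1]}\big((\lambda_i)_{i\ne0}\big)-f^{[n-1]}\big((\lambda_i)_{i\ne j}\big).\tag{2}$$
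In the Hermite–Genocchi formula (1), $d\theta$ is the uniform probability measure on $\Sigma_m=\{\theta\in[0,1]^{m+1}:\sum\theta_i=1\}$.

For $f$ as in Theorem A, (1) holds everywhere when $m<n$, and off the diagonal when $m=n$. Off the diagonal, $f^{[n]}$ is therefore bounded by (1) and continuous by (2).

## 2. Reduction to matrices

For a finite set $X\subset\mathbb R$ and matrices $x_0,\dots,x_n$ indexed by $X$, put
$$\Lambda_\phi(x_0,\dots,x_n)=\sum_{\lambda\in X^{n+1}}\phi(\lambda)\,x_1(\lambda_0,\lambda_1)\cdots x_n(\lambda_{n-1},\lambda_n)\,x_0(\lambda_n,\lambda_0).$$
Let $\|\phi\|_{\mathbf p,X}$ be the norm of this form on $S_{p_0}\times\dots\times S_{p_n}$. By duality, $\|T_\phi\|_{\mathbf p}$ is the norm of the corresponding *integral form*, with kernels in place of matrices. Both norms are unchanged if the variables and the exponents are rotated cyclically together.

**Lemma 1.** *Let $\phi$ be bounded and Borel.*

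*(a) If $\phi$ is continuous off the diagonal, then $\|T_\phi\|_{\mathbf p}\le\sup_X\|\phi\|_{\mathbf p,X}$.*

*(b) If $\phi$ is continuous at each point of $X^{n+1}$, then $\|\phi\|_{\mathbf p,X}\le\|T_\phi\|_{\mathbf p}$.*

*Proof.* If the points of $X$ are at least $h$ apart, the kernel
$$h^{-1}\sum_{a,b\in X}x(a,b)\,1_{[a,a+h)\times[b,b+h)}$$
has the same Schatten norms as the matrix $x$. On such kernels the integral form equals $\Lambda_{\phi_h}$, where $\phi_h(\lambda)$ is the mean of $\phi$ over $\lambda+hQ$. Letting $h\to0$ proves (b).

The kernels of this type with $h=2^{-k}$, $k\in\mathbb N$, and $X\subset h\mathbb Z$ are dense in each $S_{p_j}$. Fix $n+1$ of them, and represent them by matrices on finer and finer meshes $h=2^{-k}$. The value of $\Lambda_\phi$ on these matrices is the integral form with symbol $\phi(h\lfloor\lambda/h\rfloor)$. Dominated convergence gives (a). ∎

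## 3. A martingale transform

Let $\mathcal P_0,\dots,\mathcal P_L$ be increasingly coarse partitions of a finite set $X$. For a matrix $x$, let $E_lx$ be its block-diagonal part with respect to $\mathcal P_l$. The map $E_l$ preserves positivity and the trace, and is contractive on $S_1$. It satisfies $E_l(axb)=a(E_lx)b$ for $a,b$ in its range. Put $D_l=E_l-E_{l-1}$.

**Lemma 2.** *Let $u_l,v_l$ be diagonal contractions that are scalar on each block of $\mathcal P_{l-1}$. Put $T_lx=u_l(D_lx)v_l$ and $T=\sum_{l=1}^LT_l$. Then, with an absolute constant $C_0$,*
$$\|Tx\|_q\le C_0\,qq^*\|x\|_q\qquad(1<q<\infty).$$

*Proof.* The $T_l$ multiply disjoint sets of entries by numbers of modulus at most 1, and erase the other entries. Hence $T$ is contractive on $S_2$.

Let $\nu(y,t)$ be the number of singular values of $y$ that exceed $t$. Recall that $\nu(y+z,s+t)\le\nu(y,s)+\nu(z,t)$ and $\nu(y,t)\le t^{-q}\|y\|_q^q$. We claim that
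$$\nu(Tx,2t)\le6t^{-1}\operatorname{Tr}x\qquad(x\ge0,\ t>0).\tag{3}$$

By scaling, take $t=1$. Put $e_{-1}=1$. For $l=0,\dots,L$, let $\pi_l\le e_{l-1}$ be the spectral projection of $e_{l-1}(E_lx)e_{l-1}$ for $(1,\infty)$, and put $e_l=e_{l-1}-\pi_l$. Both projections lie in the range of $E_l$. With $g_l=e_l(E_lx)e_l$ and $b_l=\pi_l(E_lx)\pi_l$ we have
$$e_{l-1}(E_lx)e_{l-1}=g_l+b_l,\qquad 0\le g_l\le1,\qquad b_l\ge\pi_l,$$
and
$$\operatorname{Tr}g_L+\sum_l\operatorname{Tr}b_l=\operatorname{Tr}\Big(\big(e_L+\sum_l\pi_l\big)x\Big)=\operatorname{Tr}x .$$
In particular, $e=e_L$ satisfies $\operatorname{rank}(1-e)\le\operatorname{Tr}x$.

The matrices $u_l,v_l$ commute with $e_{l-1}$, so $e_{l-1}(T_lx)e_{l-1}=T_l(g_l+b_l)$. Since $e\le e_{l-1}$, it follows that
$$e(Tx)e=e(G+B)e,\qquad\text{where } G=\sum_{l\ge1}T_lg_l,\quad B=\sum_{l\ge1}T_lb_l .$$
We have $\|B\|_1\le2\sum_l\operatorname{Tr}b_l\le2\operatorname{Tr}x$. Next, $D_lg_{l-1}=0$ and $E_{l-1}(g_l+b_l)=g_{l-1}$, so
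$$\|T_lg_l\|_2^2\le\|g_l-g_{l-1}\|_2^2=\|g_l\|_2^2-\|g_{l-1}\|_2^2+2\operatorname{Tr}(b_lg_{l-1}).$$
The matrices $T_lg_l$ are orthogonal in $S_2$. Summing gives
$$\|G\|_2^2\le\operatorname{Tr}g_L+2\sum_l\operatorname{Tr}b_l\le2\operatorname{Tr}x.$$
Therefore
$$\nu(Tx,2)\le\operatorname{rank}\big(Tx-e(Tx)e\big)+\|G\|_2^2+\|B\|_1\le6\operatorname{Tr}x,$$
which is (3).

Now let $x\ge0$ have eigenvalues $s_i$. Split $x$ spectrally at height $t$, and apply (3) to the large part and the $S_2$ bound to the small part:
$$\nu(Tx,3t)\le6t^{-1}\sum_{s_i>t}s_i+t^{-2}\sum_{s_i\le t}s_i^2 .$$
For $1<q\le\frac32$, integration against $qt^{q-1}dt$ gives
$$3^{-q}\|Tx\|_q^q\le\Big(6q^*+\frac q{2-q}\Big)\|x\|_q^q\le7q^*\|x\|_q^q .$$
Writing a general matrix in terms of four positive ones proves the lemma for $q\le\frac32$. The adjoint of $T$ has the same form as $T$, which gives the range $q\ge3$. Riesz–Thorin interpolation gives the rest. ∎

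## 4. Dyadic symbols

Let $\mathcal D$ be a translate of the standard grid of half-open dyadic intervals. For $I=[a,a+s)\in\mathcal D$, let $I_0$ and $I_1$ be its left and right halves, and put $\lambda^I=(\lambda-a\mathbf 1)/s$. For $\sigma\in\{0,1\}^{n+1}$ let $Q_\sigma=\frac12(\sigma+Q)$. Thus $\lambda^I\in Q_\sigma$ means that $\lambda_j\in I_{\sigma_j}$ for every $j$.

Fix a **nonconstant** $\sigma$ and a finite set $X\subset\mathbb R$. Given functions $\Phi_I$ on $Q$, consider the symbol
$$\psi(\lambda)=\sum_{I\in\mathcal D}(1_{Q_\sigma}\Phi_I)(\lambda^I).\tag{4}$$
At a given $\lambda$, only the smallest interval containing all the $\lambda_j$ can contribute. So on $X^{n+1}$ we may discard all but finitely many terms.

For $r\ge1$, let $\mathcal K_r$ be the convex hull of the products $u_0(y_0)\cdots u_n(y_n)$ on $Q$, where $|u_j|\le1$ and each $u_j$ is constant on dyadic intervals of length $2^{-r}$. This is a compact subset of a finite-dimensional space. It is stable under multiplication by scalars of modulus at most 1.

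**Lemma 3.** *If every $\Phi_I$ lies in $\mathcal K_r$, then $\|\psi\|_{\mathbf p,X}\le(2C_0r)^n\,p_0\cdots p_n$.*

*Proof.* By convexity in each $\Phi_I$, we may assume that every $\Phi_I$ is a product. Then
$$\psi(\lambda)=\sum_I\prod_{j=0}^nu_{j,I}(\lambda_j).$$
Here $u_{j,I}$ is bounded by 1, vanishes outside $I_{\sigma_j}$, and is constant on the intervals of $\mathcal D$ of length $2^{-r}|I|$.

*The case $n=1$.* Divide the intervals into $r$ classes according to $\log_2|I|$ modulo $r$. The lengths in one class have the form $2^{k+lr}$ with $1\le l\le L$. For $0\le l\le L$, let $\mathcal P_l$ be the partition of $X$ by the intervals of $\mathcal D$ of length $2^{k+lr}$.

Regard functions on $X$ as diagonal matrices. Let $u_l$ and $v_l$ be the sums of the $u_{0,I}$ and of the $u_{1,I}$, respectively, over $|I|=2^{k+lr}$. They are scalar on the blocks of $\mathcal P_{l-1}$, and they have disjoint supports because $\sigma_0\ne\sigma_1$. Hence $u_l(E_{l-1}x)v_l=0$, and
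$$\sum_{|I|=2^{k+lr}}u_{0,I}\,x\,u_{1,I}=u_l(E_lx)v_l=u_l(D_lx)v_l .$$
Apply Lemma 2 to each class. Writing $\circ$ for the entrywise product, we get
$$\|\psi\circ x\|_q\le C_0r\,qq^*\|x\|_q\qquad(1<q<\infty).\tag{5}$$
Since $\Lambda_\psi(x_0,x_1)=\operatorname{Tr}((\psi\circ x_1)x_0)$, this proves the case $n=1$.

*The induction step.* Let $n\ge2$. One of the values $0,1$ occurs at least twice in $\sigma$, and some occurrence of it is cyclically preceded by the other value. After a rotation, we may therefore assume that $\sigma_0\ne\sigma_1$ and that $(\sigma_0,\sigma_2,\dots,\sigma_n)$ is still nonconstant.

Take independent uniform random signs $\varepsilon_I$ and put
$$\alpha(\lambda_0,\lambda_1)=\sum_I\varepsilon_I\,1_{I_{\sigma_0}}(\lambda_0)\,u_{1,I}(\lambda_1),\qquad
\beta(\lambda_0,\lambda_2,\dots,\lambda_n)=\sum_I\varepsilon_I\prod_{j\ne1}u_{j,I}(\lambda_j).$$
Then $\psi=\mathbb E(\alpha\beta)$. Summing over $\lambda_1$ first gives
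$$\Lambda_\psi(x_0,\dots,x_n)=\mathbb E\,\Lambda_\beta\big(x_0,\ (\alpha\circ x_1)x_2,\ x_3,\dots,x_n\big).$$
Let $1/q=1/p_1+1/p_2$. Estimate (5) for $\alpha$, Hölder's inequality, and the induction hypothesis for $\beta$ give
$$\|\psi\|_{\mathbf p,X}\le C_0r\,p_1p_1^*\cdot(2C_0r)^{n-1}\,p_0\,q\,p_3\cdots p_n .$$
It remains to see that $p_1^*q\le2p_2$. Both $p_1^*$ and $q$ are at most $p_2$. One of them is at most 2, because $q\le p_1$. ∎

**Lemma 4.** *If $\|\Phi_I\|_W\le K$ for every $I$, then $\|\psi\|_{\mathbf p,X}\le C_nK\,p_0\cdots p_n$.*

*Proof.* By homogeneity it suffices to treat the case where all $\|\Phi_I\|_W<1$. Let $\Phi$ be one of the $\Phi_I$, and choose a representing measure $\mu$ with $\int(1+|\omega|)^{1/4}d|\mu|\le1$. Put $[y]_r=2^{-r}\lfloor2^ry\rfloor$, coordinatewise. Since $\Phi$ is continuous,
$$\Phi(y)=\Phi(0)+\sum_{r\ge1}\big(\Phi([y]_r)-\Phi([y]_{r-1})\big)\qquad(y\in Q).$$
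The constant $\Phi(0)$ lies in $\mathcal K_1$.

Changing one coordinate at a time, write $e^{i\omega\cdot[y]_r}-e^{i\omega\cdot[y]_{r-1}}$ as a sum of $n+1$ products of functions of one variable. All factors are constant on dyadic intervals of length $2^{-r}$. In each product, one factor is bounded by
$$\min(2,\,2^{-r}|\omega|)\le2\cdot2^{-r/4}|\omega|^{1/4},$$
and the others have modulus 1. Integrating against $\mu$ shows that the $r$th term of the series lies in $2(n+1)2^{-r/4}\mathcal K_r$.

Now apply Lemma 3 for each $r$, and use $\sum_r r^n2^{-r/4}<\infty$. ∎

## 5. The upper bound

*Proof of Theorem C.* Set $\phi=0$ on the diagonal. By Lemma 1(a), it suffices to bound $\|\phi\|_{\mathbf p,X}$ for a fixed finite $X$. Choose a finite nonempty set $S\subset2^{\mathbb Z}$ such that every off-diagonal $\lambda\in X^{n+1}$ satisfies
$$\sum_{s\in S}\sum_{j=1}^n\frac{\lambda_j-\lambda_0}{s}\,w_j(\lambda/s)=\sum_{s\in S}\eta(\rho(\lambda)/s)=1.\tag{6}$$

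Let $\mathcal D$ be the standard dyadic grid, translated by a uniform random element of $[0,\max S)$. For $s\in S$ and $\rho(\lambda)<s/4$ we have
$$\frac{\lambda_j-\lambda_0}{s}=\mathbb E\sum_{\substack{I\in\mathcal D\\|I|=s}}\ \sum_{\sigma\in\{0,1\}^{n+1}}(\sigma_j-\sigma_0)\,1_{Q_\sigma}(\lambda^I).\tag{7}$$
Indeed, the midpoint of some $I$ of length $s$ separates $\lambda_0$ from $\lambda_j$ with probability $|\lambda_j-\lambda_0|/s$. When this happens, every $\lambda_i$ is within $2\rho(\lambda)<s/2$ of that midpoint and so lies in $I$. The double sum then equals $\operatorname{sign}(\lambda_j-\lambda_0)$. Otherwise it equals 0.

Since $w_j(\lambda/s)=0$ unless $\rho(\lambda)<s/4$, we may insert (7) into (6). Multiply by $\phi(\lambda)$, and note that $w_j(\lambda/s)=w_j(\lambda^I)$ when $|I|=s$. On all of $X^{n+1}$ we obtain
$$\phi(\lambda)=\mathbb E\sum_{j=1}^n\sum_\sigma(\sigma_j-\sigma_0)\sum_{\substack{I\in\mathcal D\\|I|\in S}}(1_{Q_\sigma}\Phi_{j,I})(\lambda^I),$$
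where $\Phi_{j,I}(y)=w_j(y)\phi(a\mathbf 1+sy)$ for $I=[a,a+s)$. Only nonconstant $\sigma$ contribute, and $\|\Phi_{j,I}\|_W\le K$. Lemma 4 finishes the proof. ∎

*Proof of Theorem A.* Assume $\|f^{(n)}\|_\infty\le1$. We check the hypothesis of Theorem C for $\phi=f^{[n]}$.

Replacing $f(t)$ by $s^{-n}f(a+st)$ preserves $\|f^{(n)}\|_\infty$ and reduces us to $a=0$, $s=1$. Subtracting a multiple of $t^{n-1}$ does not change $f^{[n]}$, so we may also assume $f^{(n-1)}(0)=0$.

Let $g=f^{(n-1)}$ on $[0,1]$, let $g(t)=g(2-t)$ on $[1,2]$, and let $g=0$ elsewhere. Then $g$ is 1-Lipschitz, and $\|g\|_2,\|g'\|_2\le\sqrt2$. By Cauchy–Schwarz and Plancherel, $g(t)=\int\hat g(\xi)e^{i\xi t}d\xi$ with
$$\int(1+|\xi|)^{1/4}|\hat g(\xi)|\,d\xi\le\big\|(1+|\xi|)^{-3/4}\big\|_2\,\big\|(1+|\xi|)\hat g\big\|_2\le C,$$
where $C$ is absolute. By (1), for $z\in[0,1)^n$,
$$f^{[n-1]}(z)=\frac1{(n-1)!}\int_{\Sigma_{n-1}}\int_{\mathbb R}\hat g(\xi)\,e^{i\xi\theta\cdot z}\,d\xi\,d\theta .$$
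Since $|\xi\theta|\le|\xi|$, both terms on the right of (2) have $W$-norm at most $C$. Hence
$$\|w_jf^{[n]}\|_W\le2C\,\|\eta(\rho)/\rho^2\|_W\le C_n .$$
Theorem C applies, and $p_0=p^*$. ∎

## 6. The lower bound

*Proof of Theorem B.* Put $M=\|T_{a_n^{[n]}}\|_{\mathbf p}$. The symbol is symmetric, so $M$ is unchanged by cyclic rotations of $\mathbf p$. By (1) we may take
$$a_n^{[n]}(\lambda)=\int_{\Sigma_n}\operatorname{sign}(\theta\cdot\lambda)\,d\theta .$$
This function is continuous away from the origin. Lemma 1(b) therefore gives $\|a_n^{[n]}\|_{\mathbf p,X}\le M$ whenever $0\notin X$. Taking $X=\{1\}$ shows that $M\ge1$.

*Step 1: triangular truncations.* For indices $1\le i_0,\dots,i_n\le N$, take $\lambda_0=R^{1-2i_0}$ and $\lambda_j=-R^{-2i_j}$ for $j\ge1$. Let $R\to\infty$. If $i_1,\dots,i_n\ge i_0$, the positive coordinate dominates and $a_n^{[n]}(\lambda)\to1$. Otherwise a negative coordinate dominates it, and $a_n^{[n]}(\lambda)\to-1$.

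Regard $N\times N$ matrices as submatrices of matrices indexed by $X=\{R^{1-2i},-R^{-2i}:1\le i\le N\}$, padding with zeros. This shows that the form with the limiting symbol has norm at most $M$. Average it with the form with symbol 1, whose norm is $1\le M$. We get
$$\Big|\sum_{i_0}\ \sum_{i_1,\dots,i_n\ge i_0}x_1(i_0,i_1)\cdots x_n(i_{n-1},i_n)\,x_0(i_n,i_0)\Big|\le M\prod_{j=0}^n\|x_j\|_{p_j}.\tag{8}$$

*Step 2: Toeplitz matrices.* Let $g_0,\dots,g_n$ be smooth functions on the unit circle $\mathbb T$, with normalized measure. Put $x_j(i,i')=\hat g_j(i'-i)$. Then
$$\|x_j\|_q\le N^{1/q}\|g_j\|_{L^q}.$$
For $q=\infty$ this holds because $x_j$ is a compression of a multiplication operator. For $q=1$ it holds because $x_j$ is the integral of $g_j(z)$ times the rank-one matrix $(z^{i-i'})_{i,i'}$, whose trace norm is $N$. The other cases follow by interpolation.

Divide (8) by $N$ and let $N\to\infty$. The Fourier coefficients are absolutely summable, so the normalized sum tends to
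$$\sum\hat g_1(k_1)\cdots\hat g_n(k_n)\,\hat g_0(-k_1-\dots-k_n),$$
taken over all $k\in\mathbb Z^n$ whose partial sums $k_1+\dots+k_j$ are all nonnegative. Let $P$ be the projection onto nonnegative frequencies. We have shown that
$$\Big|\int_{\mathbb T}g_0\,P\big(g_n\cdots P(g_2\,P(g_1))\cdots\big)\Big|\le M\prod_{j=0}^n\|g_j\|_{L^{p_j}}.\tag{9}$$

*Step 3: test functions.* Fix $1\le m\le n$ and let $1/q=\sum_{j=1}^m1/p_j$. Define $\tau\in(0,1)$ by $1-\tau^2=e^{-q}$. The functions
$$F(z)=1-\log(1-\tau z),\qquad V(z)=\frac{1-\tau^2}{(1-\tau z)^2}$$
are analytic and zero-free near the closed unit disc. On $\mathbb T$ we have $|F|\ge1-\log2>\frac14$ and $|F-\overline F|\le\pi$. Also, $|V|$ is the Poisson kernel at $\tau$, so $\int|V|=1$ and $|V|\le4e^q$. Choose
$$g_j=\frac{F^j-\overline F^{\,j}+1}{F^{j-1}}\quad(1\le j\le m),\qquad g_j=V^{1/p_j}\quad(m<j\le n),\qquad g_0=\frac{|V|}{g_{m+1}\cdots g_n}.$$
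Their norms are bounded in terms of $n$ alone:

- For $1\le j\le m$ we have $|F^j-\overline F^{\,j}|\le j\pi|F|^{j-1}$, so $|g_j|\le j\pi+4^{j-1}$.
- For $j>m$ we have $\|g_j\|_{L^{p_j}}=1$.
- Since $|g_0|=|V|^{1/p_0+1/q}$, we have $\|g_0\|_{L^{p_0}}\le(4e^q)^{1/q}\le4e$.

Because $F(0)=1$, we have $P(\overline F^{\,j})=1$. Hence
$$P(g_jF^{j-1})=F^j\qquad(1\le j\le m).$$
The remaining projections in (9) act on analytic functions and change nothing. So the integral in (9) equals
$$\int_{\mathbb T}|V|\,F^m=F(\tau)^m=(1+q)^m,$$
and therefore $M\ge c_nq^m$.

Taking $m=n$ gives $M\ge c_np^n$. Taking $m=1$ gives $M\ge c_np_1$, and rotating $\mathbf p$ turns this into $M\ge c_np_0=c_np^*$. Since $\min(p,p^*)\le2$, we have $p^*p^n\le2^n\max(p^*,p^n)$. This proves Theorem B. ∎

## 7. Two remarks

**Theorem A implies the general bound of [CR2, Section 6].** For $0\le i<j\le n$, put $1/p_{(i;j)}=\sum_{i<l\le j}1/p_l$, and write $q^\sharp=\max(q,q^*)$. Start with the set $\{0,\dots,n\}$. Repeatedly choose two neighbouring elements $i<j$ of the current set and delete one of them, until two elements remain. Form the product of the numbers $p_{(i;j)}^\sharp$ over the $n-1$ chosen pairs and the final pair. The constant in [CR2] is $C_n$ times the sum of these products over all such procedures.

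Let $p_k$ be the smallest of $p_0,\dots,p_n$, so that $p_k\le n+1$.

- If $k=0$, delete $0,1,\dots,n-2$ in turn, each paired with its right neighbour. The final pair is $(n-1,n)$.
- If $k\ge1$, delete $k-1,\dots,1$, each paired with its left neighbour. Then delete $k,\dots,n-1$, each paired with its right neighbour. The final pair is $(0,n)$, and $p_{(0;n)}^\sharp\ge p_0$.

In both cases the product is at least $\prod_{j\ne k}p_j\ge p_0\cdots p_n/(n+1)$. So Theorem A gives the estimate of [CR2] for every choice of exponents.

**A multilinear Hörmander–Mikhlin condition.** Let $m=\lfloor(n+1)/2\rfloor+1$. Suppose that $\phi$ is $C^m$ off the diagonal, with
$$|\partial^\gamma\phi(\lambda)|\le\rho(\lambda)^{-|\gamma|}\qquad(|\gamma|\le m).$$
Then the functions $w_j(y)\phi(a\mathbf 1+sy)$ have uniformly bounded derivatives up to order $m$. Multiply them by a fixed smooth, compactly supported function equal to 1 on $Q$. Since $2m-\frac12>n+1$, Cauchy–Schwarz and Plancherel bound their $W$-norms by $C_n$. Theorem C gives $\|T_\phi\|_{\mathbf p}\le C_n\,p^*p_1\cdots p_n$.
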